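\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[On the Krylov--Liptser theorem]
{On the Krylov--Liptser diffusion approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Krylov and Liptser that
identifies weak limits of semimartingales as diffusions with
discontinuous coefficients, including its degenerate version.
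The Aleksandrov--Krylov estimate is replaced by a convex test function,
which is constructed from a finite system of ordinary differential
equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $x^n_t$, $n=1,2,\dots$, be $\bR^d$-valued semimartingales whose
laws converge weakly to the law of a process $x_t$. Let their jumps
vanish in the limit, and let their local drifts and diffusion matrices
approach functions $b(t,x)$ and $a(t,x)$ away from an exceptional set
$G\subset(0,\infty)\times\bR^d$, on which $a$ and $b$ may be
discontinuous. One expects that
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sqrt{2a(s,x_s)}\,dw_s+\int_0^tb(s,x_s)\,ds
\end{equation}
with some Wiener process $w_t$. Krylov and Liptser \cite{KL} proved
this when $G$ has Lebesgue measure zero and the diffusion does not
degenerate on $G$. They need no growth conditions and no nondegeneracy
outside $G$. The question comes from queueing theory. See \cite{KL}
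and \cite{Ch} for the background, and \cite{AM} for a recent
one-dimensional model, where local times can be used.

The difficulty lies in showing that
\begin{equation}\label{zero}
E\int_0^\infty I_G(t,x_t)\,dt=0.
\end{equation}
In \cite{KL} the limit process is first shown to satisfy
supermartingale inequalities involving a nonlinear extremal operator.
From these an $L_{d+1}$ estimate of its occupation measure is derived.
The derivation quotes from \cite{Kr} the existence of certain convex
functions, which in turn rests on Aleksandrov's theory of the
Monge--Amp\`ere equation.

Estimates of this type can be reached in other ways. Tso's contact set
argument \cite{Ts} gives the corresponding maximum principle for smooth
functions, but to pass from there to processes one also needs
solvability results for parabolic equations. An entropy method was
found in 2026. It is explained by Loher et al.\ \cite{L+}, who credit
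it to the AI system Astra, and a similar argument is given for It\^o
processes by Hao and Zhang \cite{HZ}. That method extends to kinetic
equations. It is presented for bounded and uniformly elliptic diffusion
matrices, and ours are neither.

The purpose of this note is to prove the results of \cite{KL} on
identifying the limit, in full generality, with no $L_p$ estimate and
no theory of partial differential equations. To get \eqref{zero} it is
enough to have, for each compact null set $K$, a small function $u$
that is convex in $x$, increasing in $t$, and satisfies
$u_t+\Delta u\ge1$ on $K$. We take for $u$ the Gaussian average of the
maximum of finitely many affine functions, whose heights solve a system
of ordinary differential equations. The inequality then follows from a
one-line identity, and the smallness from counting disjoint balls.
Since $u$ is smooth, it can be used directly on $x^n_t$, so that
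extremal operators and supermartingales are not needed either.

Much of the framework is borrowed. The reduction to \eqref{zero} through
the martingale problem and the change of variables in the degenerate
case are from \cite{KL}. The use of one convex monotone function for all
operators at once is Krylov's idea, and the statement of our
Theorem~\ref{barrier} is a weak form of his result in \cite{Kr}.
Bounding a convex function by measuring its set of slopes goes back to
Aleksandrov; see \cite{KT} for a discrete parabolic version. Convex
polyhedral functions are built by adjusting heights in \cite{OP}.
The formulas for the derivatives of a Gaussian-smoothed maximum are
familiar in online learning \cite{ALST}. What appears to be new is
system \eqref{ode} and the proof of Theorem~\ref{barrier} based on it.

Section~\ref{main} contains the two theorems of Krylov and Liptser,
Theorems~\ref{first} and \ref{second}, and their proofs. The function
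$u$ is constructed in Section~\ref{convex}, which can be read
independently. Besides basic semimartingale calculus we quote only a
criterion for continuity of the limit, Skorokhod's representation
theorem, and the passage from a martingale problem to an It\^o equation.
Each of these is stated where it is used.

\section{The main results}\label{main}

Denote by $\cD$ the Polish space of c\`adl\`ag paths
$y:[0,\infty)\to\bR^d$ with the Skorokhod topology. Convergence in $\cD$
to a continuous path is locally uniform. We write
$H_t=\{x:(t,x)\in H\}$ for the sections of a set $H$, and we sum over
repeated coordinate indices. A function $\varphi(t,x)$ is of class
$C^{1,2}$ if $\varphi,\varphi_t,\varphi_x,\varphi_{xx}$ are jointly
continuous.

For every $n$, let $x^n_t$ be a semimartingale with paths in $\cD$ on a
stochastic basis $(\Omega^n,\cF^n,\cF^n_t,P^n)$ satisfying the usual
conditions. Let $\bQ^n$ be its law, $\mu^n$ its jump measure, and
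$(B^n,C^n,\nu^n)$ its predictable characteristics for the truncation
$zI_{|z|\le1}$ (see \cite[Ch.~II]{JS}). Thus
$$
x^n_t=x^n_0+B^n_t+m^n_t+\int_0^t\int_{|z|>1}z\,\mu^n(ds\,dz),
$$
where $m^n_t$ is a locally square-integrable martingale.

\begin{assumption}\label{char}
There are Borel functions $b^n(t,y)$ and $a^n(t,y)$ on
$(0,\infty)\times\cD$, with values in $\bR^d$ and in the symmetric
nonnegative $d\times d$ matrices respectively, such that
$$
B^n_t=\int_0^tb^n(s,x^n)\,ds,\qquad
\langle m^n\rangle_t=2\int_0^ta^n(s,x^n)\,ds.
$$
Moreover, $|b^n(t,y)|+\tr a^n(t,y)\le L(r,t)$ for all $n$ whenever
$|y_t|\le r$, where $L(r,t)$ is increasing in $r$ and locally integrable
in $t\in[0,\infty)$.
\end{assumption}

\begin{remark}
As $B^n$ has no jumps, the general formula for $\langle m^n\rangle$ in
\cite[\S II.2a]{JS} reduces to
\begin{equation}\label{bracket}
\langle m^n\rangle^{ij}_t
=C^{nij}_t+\int_0^t\int_{|z|\le1}z^iz^j\,\nu^n(ds\,dz).
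\end{equation}
\end{remark}

\begin{assumption}\label{conv}
There are a Borel set $G\subset(0,\infty)\times\bR^d$ and Borel
functions $b(t,x)$ and $a(t,x)$, with values in $\bR^d$ and in the
symmetric nonnegative matrices, such that the following holds for
almost every $t$. If $y^n\to y$ in $\cD$, $y$ is continuous, and
$y_t\notin G_t$, then
$$
b^n(t,y^n)\to b(t,y_t),\qquad a^n(t,y^n)\to a(t,y_t).
$$
\end{assumption}

\begin{assumption}\label{nondeg}
For almost every $t$, the section $G_t$ is Lebesgue null, and
$\varliminf_n\det a^n(t,y^n)>0$ whenever $y^n\to y$ in $\cD$, $y$ is
continuous, and $y_t\in G_t$.
\end{assumption}

\begin{assumption}\label{jumps}
For all $T>0$ and $\alpha\in(0,1]$, the variables
$\nu^n((0,T]\times\{|z|\ge\alpha\})$ tend to zero in probability as
$n\to\infty$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.1]{KL}}]\label{first}
Let Assumptions \ref{char}--\ref{jumps} hold and let $\bQ^n\to\bQ$
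weakly on $\cD$. Then $\bQ$ is the law of a solution of \eqref{sde} on
some probability space carrying a $d$-dimensional Wiener process $w_t$.
\end{theorem}

We use three lemmas. The first two are routine and reduce the theorem to
\eqref{zero}, and the third proves \eqref{zero}. For
$\varphi\in C^{1,2}$ and $y\in\cD$ put
$$
\cA^n\varphi(t,y)=\varphi_t(t,y_t)
+a^{nij}(t,y)\varphi_{x^ix^j}(t,y_t)+b^{ni}(t,y)\varphi_{x^i}(t,y_t).
$$
Below $N$ stands for various constants independent of $n$. If
$\varphi\in C^{1,2}([0,T]\times\bR^d)$ vanishes for $|x|\ge r$, then
\begin{equation}\label{dom}
|\cA^n\varphi(t,y)|\le N(1+L(r,t)).
\end{equation}

\begin{lemma}\label{ito}
Let $\varphi\in C^{1,2}([0,T]\times\bR^d)$ vanish for $|x|\ge r$, and
set
$$
M^n_t=\varphi(t,x^n_t)-\varphi(0,x^n_0)-\int_0^t\cA^n\varphi(s,x^n)\,ds.
$$
Then, for $0\le t_1\le\dots\le t_q\le s\le t\le T$ and bounded
continuous $F$,
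\begin{equation}\label{almost}
\lim_{n\to\infty}E^nF(x^n_{t_1},\dots,x^n_{t_q})(M^n_t-M^n_s)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put
\begin{align*}
W^n(s,z)&=\varphi(s,x^n_{s-}+z)-\varphi(s,x^n_{s-})
-z^i\varphi_{x^i}(s,x^n_{s-})I_{|z|\le1},\\
\rho^n(s,z)&=W^n(s,z)
-\tfrac12z^iz^j\varphi_{x^ix^j}(s,x^n_{s-})I_{|z|\le1},
\end{align*}
and $R^n_t=\int_0^t\int\rho^n\,d\nu^n$. Both $|W^n|$ and $|\rho^n|$ are
at most $N(|z|^2\wedge1)$. It\^o's formula and \eqref{bracket} give
$$
M^n_t-R^n_t=\int_0^t\varphi_{x^i}(s,x^n_{s-})\,dm^{ni}_s
+\int_0^t\int W^n\,d(\mu^n-\nu^n),
$$
so $M^n-R^n$ is a local martingale.

By Taylor's formula and the uniform continuity of $\varphi_{xx}$, for
$|z|<\alpha\le1$ we have
$|\rho^n(s,z)|\le\beta(\alpha)|z|^2I_{|x^n_{s-}|\le r+1}$, where $\beta$
depends only on $\varphi$ and $\beta(0+)=0$. Hence, by \eqref{bracket}
and Assumption~\ref{char},
$$
\sup_{t\le T}|R^n_t|\le2\beta(\alpha)\int_0^TL(r+1,s)\,ds
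+N\nu^n((0,T]\times\{|z|\ge\alpha\}).
$$
As $\alpha$ is arbitrary, Assumption~\ref{jumps} shows that
$\sup_{t\le T}|R^n_t|\to0$ in probability.

Let $\tau^n=T\wedge\inf\{t:|R^n_t|>1\}$ and
$\bar M^n_t=(M^n-R^n)_{t\wedge\tau^n}$. We have $|M^n|\le N$ by
\eqref{dom}, and the jumps of $R^n$ are at most $N$ in size because
$\nu^n(\{s\}\times\bR^d)\le1$. Thus $|\bar M^n|\le N$, so $\bar M^n$ is
a martingale, and the expectation in \eqref{almost} vanishes if $M^n$ is
replaced by $\bar M^n$. Finally, $\sup_{t\le T}|M^n_t-\bar M^n_t|$ is
bounded by $N$ and equals $\sup_{t\le T}|R^n_t|$ when the latter is at
most $1$. Its expectation therefore tends to zero, and \eqref{almost}
follows.
\end{proof}

Assumption~\ref{jumps} implies that
$\sup_{t\le T}|x^n_t-x^n_{t-}|\to0$ in probability for every $T$, and a
weak limit of processes with this property has continuous paths
\cite[Lemma VI.4.22 and Proposition VI.3.26]{JS}. By Skorokhod's
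representation theorem, weakly convergent laws on a Polish space are the
laws of almost surely convergent random elements. From now on we may
therefore regard all $x^n$ as defined on one probability space, together
with a continuous process $x$ of law $\bQ$, in such a way that
\begin{equation}\label{as}
x^n_t\to x_t\quad\text{locally uniformly in $t$, for every }\omega.
\end{equation}
Relation \eqref{almost} involves only the laws $\bQ^n$ and remains true.

\begin{lemma}\label{reduce}
Let Assumptions \ref{char}, \ref{conv}, and \ref{jumps} hold and let
$\bQ^n\to\bQ$. If \eqref{zero} is true, then $\bQ$ is the law of a
solution of \eqref{sde}.
\end{lemma}

\begin{proof}
By \eqref{zero}, \eqref{as}, and Assumption~\ref{conv}, we have
$a^n(t,x^n)\to a(t,x_t)$ and $b^n(t,x^n)\to b(t,x_t)$ for almost all
$(t,\omega)$. In particular $|b(t,x_t)|+\tr a(t,x_t)\le L(r,t)$ almost
everywhere on $\{|x_t|<r\}$, so the coefficients are locally integrable
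along almost every path.

Take $\varphi\in C_0^\infty(\bR^d)$. In view of \eqref{dom}, dominated
convergence applies in \eqref{almost} and shows that
$$
\varphi(x_t)-\varphi(x_0)-\int_0^t
\big[a^{ij}(s,x_s)\varphi_{x^ix^j}(x_s)
+b^i(s,x_s)\varphi_{x^i}(x_s)\big]\,ds
$$
is a martingale in the filtration of $x$. Stopping at the exit times
from balls, we see that this expression is a continuous local martingale
for $\varphi=x^i$ and $\varphi=x^ix^j$. A continuous process with the
latter property satisfies \eqref{sde} with a Wiener process defined on
an extension of the probability space \cite[Proposition 5.4.6]{KS}.
\end{proof}

The next lemma allows for a change of variables, so that it serves both
theorems. Call a Borel set $H\subset(0,\infty)\times\bR^d$
\emph{admissible} if there are $k\ge1$ and a $C^{1,2}$ map
$v:[0,\infty)\times\bR^d\to\bR^k$ such that, for almost every $t$,

(i) the set $v(t,H_t)$ is Lebesgue null in $\bR^k$;

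(ii) $\varliminf_n\det V^n(t,y^n)>0$ whenever $y^n\to y$ in $\cD$, $y$
is continuous, and $y_t\in H_t$.

\noindent
Here $V^n(t,y)=v_x(t,y_t)\,a^n(t,y)\,v_x(t,y_t)^*$, and $v_x$ is the
$k\times d$ Jacobian matrix. The proof of the lemma uses
Theorem~\ref{barrier} from the next section.

\begin{lemma}\label{time}
Let Assumptions \ref{char} and \ref{jumps} hold and let $\bQ^n\to\bQ$.
Then $E\int_0^\infty I_H(t,x_t)\,dt=0$ for every admissible set $H$.
\end{lemma}

\begin{proof}
Let $\theta^n_t\ge0$ be the minimum of $1$ and the least eigenvalue of
$V^n(t,x^n)$, and put $\theta_t=\varliminf_n\theta^n_t$. For almost all
$(t,\omega)$ the sequence $V^n(t,x^n)$ is bounded, by \eqref{as} and
Assumption~\ref{char}. So (ii) gives $\theta_t>0$ almost everywhere on
$\{x_t\in H_t\}$. Since finite Borel measures on $\bR^{d+1}$ are inner
regular, it suffices to prove that
\begin{equation}\label{compact}
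E\int_0^T\theta_tI_K(t,x_t)\,dt=0
\end{equation}
for every $T$ and every compact $K\subset H\cap([0,T]\times\bR^d)$.

The set $\{(t,v(t,x)):(t,x)\in K\}$ is compact, and it is null by (i)
and Fubini's theorem. Let $u(t,z)$, $z\in\bR^k$, be the function given
by Theorem~\ref{barrier} for this set and a number $\varepsilon>0$. Fix
$r$ and a smooth $\chi(x)\ge0$, independent of $\varepsilon$, such that
$\chi(x)=1$ for $(t,x)\in K$ and $\chi(x)=0$ for $|x|\ge r$. Set
$$
\varphi(t,x)=\chi(x)\,u(t,v(t,x)),\qquad
\psi(t,x)=\chi(x)\,(u_t+\Delta u)(t,v(t,x)).
$$
Then $\psi$ is continuous, and $\psi\ge I_K$ by (a) and (b) of
Theorem~\ref{barrier}. The chain rule gives
$$
\cA^n\varphi=\chi\big[u_t+\tr(V^nu_{zz})\big]+u\,\cA^n\chi
+u_{z^l}\big[\chi\,\cA^nv^l+2a^{nij}\chi_{x^i}v^l_{x^j}\big],
$$
with $u$ and its derivatives evaluated at $(t,v)$. Along $x^n$ the first
term on the right is at least $\theta^n_t\psi$, because $u_t\ge0$ and
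$u_{zz}\ge0$. The other terms vanish for $|x|\ge r$ and contain a factor
$u$ or $u_z$. Hence, by (c) of Theorem~\ref{barrier},
$$
\theta^n_t\psi(t,x^n_t)\le\cA^n\varphi(t,x^n)+N\varepsilon(1+L(r,t)),
\qquad|\varphi|\le N\varepsilon,
$$
where $N$ depends on neither $n$ nor $\varepsilon$. Integrating, we get
$$
E\int_0^T\theta^n_t\psi(t,x^n_t)\,dt\le N\varepsilon-EM^n_T.
$$
Here $EM^n_T\to0$ by Lemma~\ref{ito}. By \eqref{as} and Fatou's lemma,
the left-hand side of \eqref{compact} is at most $N\varepsilon$. It
remains to let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Assumption~\ref{nondeg} says that $G$ is admissible with $v(t,x)=x$.
Lemma~\ref{time} gives \eqref{zero}, and Lemma~\ref{reduce} applies.
\end{proof}

The second theorem lets the diffusion degenerate in some directions on
$G$ itself.

\begin{assumption}\label{union}
The set $G$ is a countable union of admissible sets, each with its own
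$k$ and $v$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.5]{KL}}]\label{second}
Theorem \ref{first} remains true with Assumption \ref{union} in place of
Assumption \ref{nondeg}.
\end{theorem}

\begin{proof}
Lemma~\ref{time}, applied to each set of the union, gives \eqref{zero}.
Now use Lemma~\ref{reduce}.
\end{proof}

\begin{remark}
The hypotheses of \cite{KL} imply ours. There the lower limits in
Assumption~\ref{nondeg} and in (ii) are required to dominate positive
Borel functions. Also, (ii) is imposed there whenever
$v(t,y_t)\in v(t,H_t)$, which includes the case $y_t\in H_t$. The other
assumptions are the same.
\end{remark}

\section{A convex test function}\label{convex}

In this section $|\Gamma|$ is the Lebesgue measure of a set $\Gamma$,
and $\kappa$ is the volume of the unit ball in $\bR^k$.

\begin{theorem}\label{barrier}
Let $K\subset[0,T]\times\bR^k$ be a compact set with $|K|=0$, and let
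$\varepsilon>0$. Then there is $u\in C^{1,2}([0,T]\times\bR^k)$ such
that

{\rm(a)} $u$ is nondecreasing in $t$ and convex in $x$;

{\rm(b)} $u_t+\Delta u\ge1$ on $K$;

{\rm(c)} $|u_x|\le\varepsilon$ and $|u|\le\varepsilon(1+|x|)$
everywhere.
\end{theorem}

\begin{proof}
We may assume that $K\ne\emptyset$. Let $\xi$ be a standard Gaussian
vector in $\bR^k$ and let $c=E(\xi^1-1)_+>0$. For a number $h>0$, to be
chosen at the end, put
$$
\Lambda=\{p\in(h/c)\bZ^k:|p|\le\varepsilon\},\qquad
f(t,x)=\big(1-h^{-1}\dist((t,x),K)\big)_+.
$$
To each slope $p$ in the finite set $\Lambda$ we attach a height
$g_p(t)$, and we set
\begin{equation}\label{def}
\ell_p(t,x)=p\cdot x+g_p(t),\qquad
u(t,x)=E\max_{p\in\Lambda}\ell_p(t,x+h\xi).
\end{equation}
Whatever the heights are, $u\ge\ell_p$ for all $p$, since $E\xi=0$. We
determine the heights from the system
\begin{equation}\label{ode}
g_p'(t)=\sup_{x\in\bR^k}
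\Big(f(t,x)-\frac{u(t,x)-\ell_p(t,x)}{h^2}\Big)_+,
\qquad g_p(T)=0,\qquad p\in\Lambda.
\end{equation}
Its right-hand side takes values in $[0,1]$. It is Lipschitz in $t$ with
constant $1/h$, and in the vector $(g_p)$ with constant $2/h^2$ for the
maximum norm. So \eqref{ode} has a $C^1$ solution on $[0,T]$. The
functions $g_p$ are nondecreasing and nonpositive, and (a) is clear from
\eqref{def}.

\smallskip
\emph{Proof of} (b). Fix $(t,x)$ and let $\pi$ be the random slope at
which the maximum in \eqref{def} is attained. Affine functions with
different slopes agree only on a hyperplane. Hence, almost surely, $\pi$
is unique and does not change under small changes of $(t,x)$. This gives
the first two of the formulas
$$
u_t=Eg'_\pi(t),\qquad u_x=E\pi,\qquad
u_{x^ix^j}=h^{-1}E\pi^i\xi^j.
$$
To get the third, note that $\pi$ is a bounded function of $t$ and
$x+h\xi$, write $E\pi$ as a convolution, and differentiate the Gaussian
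density. By dominated convergence all three expressions are continuous
in $(t,x)$, so $u\in C^{1,2}$. Now
$$
u(t,x)-E\ell_\pi(t,x)
=E\big[\ell_\pi(t,x+h\xi)-\ell_\pi(t,x)\big]
=hE\,\pi\cdot\xi=h^2\Delta u(t,x).
$$
Together with \eqref{ode} this yields
$$
u_t=Eg_\pi'(t)\ge f(t,x)-h^{-2}\big[u(t,x)-E\ell_\pi(t,x)\big]
=f-\Delta u.
$$
Since $f=1$ on $K$, we have (b).

\smallskip
\emph{Proof of} (c). Clearly $|u_x|=|E\pi|\le\varepsilon$, so we only
need $|u(t,0)|\le\varepsilon$. The point is that few heights can move at
the same time.

Fix $t$ and suppose that $g'_p(t)>0$. By \eqref{ode} there is a point
$x$ such that
\begin{equation}\label{witness}
\dist((t,x),K)<h,\qquad u(t,x)-\ell_p(t,x)<h^2.
\end{equation}
We claim that on the ball $\{z:|z-x|<h\}$ the function $\ell_p(t,\cdot)$
is strictly larger than every $\ell_q(t,\cdot)$ with $q\ne p$. Indeed,
if $\ell_q(t,z)\ge\ell_p(t,z)$ at a point $z$ of this ball, then
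$$
(\ell_q-\ell_p)(t,x+h\xi)\ge(q-p)\cdot(x-z+h\xi)
\ge h\big[(q-p)\cdot\xi-|q-p|\big].
$$
Since $|q-p|\ge h/c$, it follows that
$$
u(t,x)-\ell_p(t,x)\ge E(\ell_q-\ell_p)_+(t,x+h\xi)\ge ch|q-p|\ge h^2,
$$
contrary to \eqref{witness}.

By the claim, the balls belonging to different slopes $p$ with
$g'_p(t)>0$ are disjoint. By \eqref{witness}, they lie in the section
$K^{2h}_t$ of the $2h$-neighborhood $K^{2h}$ of $K$. As $g_p'\le1$, we
obtain $\kappa h^k\sum_pg_p'(t)\le|K^{2h}_t|$, and integration over
$[0,T]$ gives
\begin{equation}\label{count}
\min_{p\in\Lambda}|g_p(0)|
\le\frac1{\#\Lambda}\sum_{p\in\Lambda}|g_p(0)|
\le\frac{|K^{2h}|}{\kappa h^k\,\#\Lambda}.
\end{equation}
As $h\downarrow0$, we have $h^k\,\#\Lambda\to\kappa(c\varepsilon)^k>0$,
while $|K^{2h}|\to|K|=0$ because $K$ is compact. Choose $h$ so small
that the right-hand side of \eqref{count} is at most $\varepsilon$ and
$hE|\xi|\le1$. Then, for the minimizing $p$ and all $t\in[0,T]$,
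$$
-\varepsilon\le g_p(0)\le g_p(t)\le u(t,0)
\le\varepsilon hE|\xi|\le\varepsilon.
$$
This proves (c) and the theorem.
\end{proof}

\begin{remark}
The condition $|K|=0$ entered only in the choice of $h$. By
\eqref{count}, the conclusion holds for any compact $K$ with
$|K|<\kappa^2c^k\varepsilon^{k+1}$. Thus $\varepsilon$ can be taken of
order $|K|^{1/(k+1)}$, which is the power of the measure appearing in
the Aleksandrov--Krylov estimate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALST} J. Abernethy, C. Lee, A. Sinha, and A. Tewari,
\emph{Online linear optimization via smoothing}, arXiv:1405.6076 (2014).

\bibitem{AM} R. Atar and M. Miyazawa, \emph{Heavy traffic limit with
discontinuous coefficients via a non-standard semimartingale
decomposition}, arXiv:2502.16467 (2025).

\bibitem{Ch} Y.-J. Chao, \emph{Weak convergence of a sequence of
semimartingales to a diffusion with discontinuous drift and diffusion
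coefficients}, Queueing Systems \textbf{42} (2002), 153--188.

\bibitem{HZ} Z. Hao and X. Zhang, \emph{Harnack estimates for
nondivergence kinetic equations}, arXiv:2609.15534 (2026).

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit theorems for
stochastic processes}, 2nd ed., Springer, Berlin, 2003.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian motion and
stochastic calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{Kr} N. V. Krylov, \emph{Sequences of convex functions and
estimates of the maximum of the solution of a parabolic equation},
Sibirsk. Mat. Zh. \textbf{17} (1976), 290--303.

\bibitem{KL} N. V. Krylov and R. Liptser, \emph{On diffusion
approximation with discontinuous coefficients}, Stochastic Process.
Appl. \textbf{102} (2002), 235--264. Theorem numbers refer to
arXiv:math/0204289.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, \emph{On the discrete
maximum principle for parabolic difference operators}, RAIRO Mod\'el.
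Math. Anal. Num\'er. \textbf{27} (1993), 719--737.

\bibitem{L+} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre,
and Y. Zhu, \emph{An Aleksandrov estimate for kinetic equations with
rough coefficients}, arXiv:2610.13921 (2026).

\bibitem{OP} V. I. Oliker and L. D. Prussner, \emph{On the numerical
solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its
discretizations, I}, Numer. Math. \textbf{54} (1988), 271--293.

\bibitem{Ts} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum
principle for second-order parabolic equations}, Comm. Partial
Differential Equations \textbf{10} (1985), 543--553.

\end{thebibliography}

\end{document}
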